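\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{result}{Result}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bSd}{\boldsymbol{\Sigma}^{\rm data}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bv}{\boldsymbol{e}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\mHz}{\,{\rm mHz}}
\newcommand{\Hz}{\,{\rm Hz}}

\begin{document}

\title{Nine out of twelve: Closed-form multivariate noise inference for LISA with unequal noise sources}
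\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noise left in LISA data after time delay interferometry (TDI) comes from six test masses and six optical readouts. A recent pipeline infers it from filtered, decimated and tapered data with drifting arms. It assumes that the sources share two spectra, and searches for these from many starting points. We remove both the assumption and the search. We show that the TDI covariance determines exactly nine combinations of the twelve spectra, with integer coefficients that depend on neither frequency nor geometry. The other three are exact degeneracies. In particular, the clockwise test-mass spectra can be raised and the anticlockwise ones lowered without changing the covariance, so existing twelve-amplitude models have a singular Fisher matrix. We bound the information that orbital motion can add, and find the sharp interval that positivity leaves for each individual spectrum. When the aliased power is known or removed, the nine spectra follow in closed form from the cross-periodogram of the conditioned data. This estimator needs no seed, prior or optimiser. Within the covariance model of the pipeline it is unbiased for arbitrary spectra, and under the Whittle likelihood it has minimum variance. It includes the two constellation-averaged spectra, and for a symmetric constellation freeing the other seven costs no precision on these two. All results are analytic.
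\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Laser Interferometer Space Antenna (LISA)~\cite{Colpi} will have to measure its own noise in flight, as part of the global fit to its sources~\cite{Littenberg,Katz}. Once time delay interferometry (TDI)~\cite{Tinto} has cancelled the laser noise, two kinds of noise dominate. One is the acceleration noise of the six test masses (TMs), and the other is the readout noise of the six optical metrology systems (OMSs). These are twelve separate pieces of hardware, and nothing forces their spectra to agree in level or in shape.

Current estimates of this noise are of two types. Agnostic methods fit the spectra of the TDI channels and return no property of the hardware~\cite{Vajpeyi,Hoy}. Instrumental methods propagate single-link spectra through the TDI transfer functions~\cite{Baghi}. Our starting point is the instrumental pipeline of Burke \emph{et al.}~\cite{Burke}, which carries the filters, the decimation, the taper and the drift of the arms into the covariance. It fits one TM and one OMS spectrum, as splines placed with the help of seed curves, and it guards against local maxima with a multi-start search. Its authors propose twelve spectra as the next step.

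Unequal noises have mostly been studied with the spectral shapes tied together. Adams and Cornish~\cite{Adams} fitted twelve amplitudes and found that mainly the sums along each arm were constrained. Hartwig \emph{et al.}~\cite{Hartwig} derived the TDI covariance for twelve spectra and unequal arms, and fitted twelve amplitudes. Wang~\cite{Wang} resolved the six OMS amplitudes and reported a degeneracy between the two TMs of an arm. Most recently, Cuceu \emph{et al.}~\cite{Cuceu} freed twelve levels about two shared spline shapes. Without assuming shapes, Sylvestre and Tinto~\cite{Sylvestre} showed that the cross-spectra of the symmetric Sagnac channel measure only certain combinations of the noises.

A $3\times3$ Hermitian matrix holds nine real numbers, so one geometry cannot fix twelve at one frequency. Counting does not say which combinations are lost. Nor does it say whether they are recovered by combining frequencies, or the many geometries of a mission. To our knowledge the works above do not settle these questions, and none estimates freely shaped spectra for the separate sources.

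In this work we identify the three lost combinations and show that they are the same at every frequency and in every geometry. We then invert the conditioned covariance of Ref.~\cite{Burke} for the other nine in closed form. This raises the number of free spectra from two to the largest number possible, and replaces the search by two Fourier transforms and a few divisions per bin. The statistical tools are standard and are credited where they are used. The new elements are the degeneracy, the inverse and the bounds on the individual sources.

Section~\ref{sec:data} sets out the data model. Section~\ref{sec:engine} gives the degeneracy, the inverse, the bounds and the estimators. Section~\ref{sec:results} applies them to LISA, and Sec.~\ref{sec:conclusions} closes with the limitations. The proofs are in the appendices.

\section{LISA data and the noise process}\label{sec:data}

\subsection{From twelve sources to TDI}

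The indices $i,j,k$ always denote three distinct spacecraft. We call the pairs $12$, $23$, $31$ clockwise. The link received on $i$ from $j$ is~\cite{Hartwig}
\begin{equation}\label{eq:link}
\eta_{ij}=D_{ij}p_j-p_i+n^{\rm oms}_{ij}+n^{\rm tm}_{ij}+D_{ij}n^{\rm tm}_{ji}\,,
\end{equation}
where $p_i$ is the laser noise and $D_{ij}$ delays by the light travel time $d_{ij}$. As in Ref.~\cite{Burke}, there is no signal, the laser cancellation is perfect, and the twelve secondary noises are independent, zero-mean, stationary and Gaussian. We write $a_{ij}(f)$ and $o_{ij}(f)$ for the one-sided spectra of $n^{\rm tm}_{ij}$ and $n^{\rm oms}_{ij}$, in a common unit. A choice of twelve non-negative spectra is called a \emph{budget}.

For frozen delays define
\begin{align}
z_{ij}&=e^{-2\pi\ii fd_{ij}}\,, & r_{ij}&=z_{ij}z_{ji}\,,\nonumber\\
\varphi_{ij}&=\pi f(d_{ij}+d_{ji})\,, & \psi_{ij}&=\pi f(d_{ij}-d_{ji})\,.
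\end{align}
The second-generation Michelson channels $(x_1,x_2,x_3)=(X,Y,Z)$ are, for clockwise $ij$,
\begin{align}
\tilde x_i&=c_{ij}\rho_{ij}-c_{ik}\rho_{ik}\,,\qquad \rho_{ij}=\tilde\eta_{ij}+z_{ij}\tilde\eta_{ji}\,,\nonumber\\
c_{ij}&=(1-r_{ij}r_{ik})(1-r_{ik})\,.\label{eq:michelson}
\end{align}
The definitions of $\rho_{ij}$ and $c_{ij}$ apply to all six ordered pairs. Equation~\eqref{eq:michelson} is the mixing matrix of Ref.~\cite{Burke} written row by row.

For illustrations we use the seed curves of that paper, with arms of $8.33\,$s. In displacement units they are
\begin{align}
a(f)&=\frac{S_{\rm a}}{(2\pi f)^4}\Big[1+\Big(\frac{0.4\mHz}{f}\Big)^{2}\Big]\Big[1+\Big(\frac{f}{8\mHz}\Big)^{4}\Big],\nonumber\\
o(f)&=S_0\Big[1+\Big(\frac{2\mHz}{f}\Big)^{4}\Big],\label{eq:seed}
\end{align}
with $S_{\rm a}=(3\,{\rm fm\,s^{-2}})^2/{\rm Hz}$ and $S_0=(15\,{\rm pm})^2/{\rm Hz}$. None of our general results depends on these shapes.

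\subsection{The conditioned data and the likelihood}

A conditioned segment has $N$ samples at cadence $\Delta t$. Its cross-periodogram at bin $n$ is $\bP_n=(2\Delta t/N)\,\tilde{\boldsymbol x}_n\tilde{\boldsymbol x}_n^\dagger$. We adopt the \emph{covariance model} of Ref.~\cite{Burke},
\begin{equation}\label{eq:model}
\mathbb E[\bP_n]=\bSd_n=\sum_m C_{nm}\big[R_m\bar\bS(f_m)+\bA_m\big]\,.
\end{equation}
Here $\bar\bS$ is the spectral matrix of Eq.~\eqref{eq:michelson}, averaged over epochs within the segment. We denote this average by $\langle\cdot\rangle$. The factor $R_m$ is the power response of the filters, and is positive in the band. The aliased power $\bA_m$ is a weighted sum of $\bar\bS$ and its conjugate at frequencies above the Nyquist frequency. The taper $w$ enters through the circulant matrix $C_{nm}=|\tilde w_{n-m}|^2/N^2$ on the two-sided grid.

The \emph{Whittle model} assumes in addition that the bins are independent and Gaussian. Up to a constant,
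\begin{equation}\label{eq:whittle}
\ln\mathcal L=-\sum_n\Big\{\ln\det\bSd_n+\tr\big[(\bSd_n)^{-1}\bP_n\big]\Big\}\,,
\end{equation}
where the two real bins, if kept, have weight one half. Our statements on bias need only Eq.~\eqref{eq:model}. Those on variance use Eq.~\eqref{eq:whittle}.

\section{Noise inference engine}\label{sec:engine}

\subsection{Three exact degeneracies}

Choose a real function $g_i(f)$ for each spacecraft. With $ij$ clockwise, apply the \emph{shift}
\begin{align}
\delta a_{ij}&=+g_i\,, & \delta o_{ij}=\delta o_{ji}&=-2g_i\,,\nonumber\\
\delta a_{ik}&=-g_i\,, & \delta o_{ik}=\delta o_{ki}&=+2g_i\,,\label{eq:shift}
\end{align}
adding the contributions of the three spacecraft.

\begin{result}\label{res:gauge}
Let two budgets differ by a shift.

(a) For constant delays, every linear observable that cancels the laser noise has the same distribution under both. For any orbit, they give the same $\bar\bS$ and the same $\bSd_n$ in every segment.

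(b) Let the delays in Eq.~\eqref{eq:link} vary arbitrarily over a record of length $T$, with $|\dot d_{ij}|\le\nu<1$. In displacement units, let all readout spectra of both budgets be at least $S_0>0$, and let each $g_i$ be Lipschitz, compactly supported and of one sign. Then the two distributions of any laser-free data differ in total variation by at most
\begin{equation}\label{eq:tv}
\frac{2\nu\sqrt T}{(1-\nu)^{3/2}}\sum_{i}\sqrt{J_i}\,,\quad
J_i=\int_0^\infty\Big[\frac{\partial_f(fg_i)}{S_0}\Big]^2{\rm d}f\,.
\end{equation}
\end{result}

The proof is in Appendix~\ref{app:gauge}, and the mechanism is simple. A test mass enters the two links of its arm with equal signs. The laser of the same spacecraft enters with the same delay and opposite signs. Equal and independent amounts of the two therefore look like two independent readout noises. After TDI, it is impossible to tell on which arm of the spacecraft the laser-like piece was placed. The result covers every choice of TDI variables, including TDI-$\infty$~\cite{Vallisneri}.

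The case $g_1=g_2=g_3$ leaves the readout spectra untouched. It raises the three clockwise TM spectra and lowers the three anticlockwise ones. We call it the \emph{chiral} shift.

\subsection{The nine measurable spectra}

The following combinations are unchanged by every shift:
\begin{equation}\label{eq:nine}
\boxed{\begin{aligned}
U_{ij}&=o_{ij}+o_{ji}+4(a_{ij}+a_{ji})\,,\\
V_{ij}&=o_{ij}-o_{ji}\,,\\
W_i&=a_{ij}+a_{ik}\,.
\end{aligned}}
\end{equation}
There are two for each arm and one for each spacecraft. We collect them in $\bu(f)\in\mathbb R^9$. They fix the averages over the constellation,
\begin{equation}\label{eq:means}
\bar a=\frac16\sum_iW_i\,,\qquad \bar o=\frac16\sum_{\rm arms}U_{ij}-4\bar a\,,
\end{equation}
which reduce to the two spectra of Ref.~\cite{Burke} when the noises are equal.

The geometry enters through four sets of coefficients,
\begin{align}
\alpha_{ij}&=\big\langle|c_{ij}|^2\big\rangle\,,\qquad \beta_i=\big\langle|c_{ij}(1-r_{ij})|^2\big\rangle\,,\nonumber\\
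\gamma^{\rm c}_{ij}&=-\big\langle c_{ij}c_{ji}^*e^{-\ii\psi_{ij}}\cos\varphi_{ij}\big\rangle\,,\nonumber\\
\gamma^{\rm s}_{ij}&=-\big\langle c_{ij}c_{ji}^*e^{-\ii\psi_{ij}}\sin\varphi_{ij}\big\rangle\,.
\end{align}
Note that $\beta_i$ is the same for both choices of $j$. Put $\Delta_{ij}=\re(\gamma^{\rm c}_{ij}\gamma^{{\rm s}*}_{ij})$. We call a frequency \emph{regular} if no $\beta_i$ and no $\Delta_{ij}$ vanishes there.

\begin{result}\label{res:inverse}
For any budget and any set of epochs,
\begin{align}
\bar\Sigma_{ii}&=\alpha_{ij}U_{ij}+\alpha_{ik}U_{ik}-\beta_iW_i\,,\nonumber\\
\bar\Sigma_{ij}&=\gamma^{\rm c}_{ij}U_{ij}+\ii\gamma^{\rm s}_{ij}V_{ij}\,.\label{eq:forward}
\end{align}
All but finitely many frequencies in the band are regular. At a regular frequency Eq.~\eqref{eq:forward} is a bijection $\mathcal K_f$ from $\mathbb R^9$ to the Hermitian matrices, with inverse
\begin{equation}\label{eq:inverse}
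\boxed{\begin{aligned}
U_{ij}&=\re\big(\bar\Sigma_{ij}\gamma^{{\rm s}*}_{ij}\big)/\Delta_{ij}\,,\\
V_{ij}&=\im\big(\bar\Sigma_{ij}\gamma^{{\rm c}*}_{ij}\big)/\Delta_{ij}\,,\\
W_i&=\big(\alpha_{ij}U_{ij}+\alpha_{ik}U_{ik}-\bar\Sigma_{ii}\big)/\beta_i\,.
\end{aligned}}
\end{equation}
Two budgets give the same $\bar\bS$ at that frequency if and only if they differ there by a shift.
\end{result}

Appendix~\ref{app:inverse} gives the derivation. For frozen arms, the frequencies that are not regular lie in small clusters at $30$, $60$ and $90\mHz$.

Since $\mathcal K_f$ is onto, the instrumental model with twelve spectra has as much freedom as an agnostic model of the TDI matrix, up to the inequalities of the next subsection. Equation~\eqref{eq:inverse} also converts any agnostic estimate of $\bar\bS$ into spectra of the hardware. For equal arms, $V_{ij}$ is read entirely from the imaginary parts of the cross-spectra. These parts carry little information when the noises are equal~\cite{Burke}, but in general they carry three of the nine spectra.

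\subsection{Bounds on the individual sources}

The shifts are limited by the requirement that no spectrum becomes negative. Define $H_{ij}=(U_{ij}-|V_{ij}|)/4$.

\begin{result}\label{res:bounds}
A vector $\bu$ arises from a budget if and only if the ten inequalities
\begin{gather}
W_i\ge0\,,\qquad H_{ij}\ge0\,,\qquad W_i\le H_{ij}+H_{ik}\,,\nonumber\\
W_1+W_2+W_3\le H_{12}+H_{23}+H_{31}\label{eq:cone}
\end{gather}
hold. Over all budgets with this $\bu$, each TM spectrum fills the interval
\begin{align}
W_i-a^+_{ik}&\le a_{ij}\le a^+_{ij}\,,\nonumber\\
a^+_{ij}&=\min\{W_i,\;H_{ij},\;H_{ij}+H_{jk}-W_j\}\,.\label{eq:abound}
\end{align}
Each readout spectrum is $o_{ij}=(U_{ij}+V_{ij})/2-2b_{ij}$, where $b_{ij}=a_{ij}+a_{ji}$ fills the interval with ends
\begin{align}
b^+_{ij}&=\min\{H_{ij},\;W_i+W_j\}\,,\nonumber\\
b^-_{ij}&=\max\{0,\;W_i-H_{ik},\;W_j-H_{jk},\nonumber\\
&\qquad\qquad W_1+W_2+W_3-H_{ik}-H_{jk}\}\,.\label{eq:bbound}
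\end{align}
\end{result}

The proof is in Appendix~\ref{app:bounds}. The intervals are sharp. The budgets at their two ends give the same covariance, so in the model of Sec.~\ref{sec:data} every estimator has a mean absolute error of at least half the width at one of them. This holds however long the mission lasts.

\subsection{A closed-form estimator}

The steps in Eq.~\eqref{eq:model} can be undone one at a time. The taper is removed as in pseudo-spectrum methods~\cite{Hivon}. The eigenvalues of $C$ are the circular autocorrelation of $w$. For $0\le w\le1$ they are at least $2\bar w-1$, where $\bar w$ is the mean of $w$. This bound is $0.95$ for the Tukey taper of Ref.~\cite{Burke}, so $C$ is well conditioned, and $C^{-1}$ is applied with two fast Fourier transforms. At each regular bin in the band we define
\begin{equation}\label{eq:estimator}
\boxed{\hat\bu_m=\mathcal K_{f_m}^{-1}\left[\frac{(C^{-1}\bP)_m-\bA_m}{R_m}\right].}
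\end{equation}
The cost is $\mathcal O(N\log N)$, paid once per segment.

\begin{result}\label{res:umvu}
Let $C$ be invertible and let $\bA$ be known.

(a) Under the covariance model, $\mathbb E[\hat\bu_m]=\bu(f_m)$ for every budget, whatever the correlations between bins.

(b) Under the Whittle model, let the budget be unrestricted, and let the bracket in Eq.~\eqref{eq:model} be free at the bins that are out of band or not regular. Then for any fixed weights $\boldsymbol h_m$, the sum $\sum_m\boldsymbol h_m\cdot\hat\bu_m$ is the unique minimum-variance unbiased estimator of $\sum_m\boldsymbol h_m\cdot\bu(f_m)$. It attains the Cram\'er--Rao bound at every $N$.
\end{result}

Appendix~\ref{app:estimators} gives the proof and the variance. Like any periodogram, $\hat\bu_m$ is meant to be averaged over bins, and the weights should be small near the frequencies that are not regular.

The condition on $\bA$ cannot be dropped. Because $\mathcal K_f$ is onto, unknown aliased power in a bin is indistinguishable from a change of $\bu$ in that bin. It is easily avoided. Reference~\cite{Burke} reports a filter response below $10^{-28}$ above $0.2\Hz$. Keeping the same filters and every tenth sample, rather than every twentieth, moves all sources of aliasing for the band above $0.3\Hz$. Alternatively, the aliased power can be fitted with a smooth model, as follows.

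\subsection{Smooth fits without a search}

A global fit needs a smooth covariance. Write $\bu(f)=\sum_l\bth_lB_l(f)$, with non-negative functions $B_l$ that also cover the aliased frequencies. B-splines and power laws are both suitable. In fractional frequency, for example, the curves of Eq.~\eqref{eq:seed} are combinations of $f^{-4}$, $f^{-2}$, $1$ and $f^2$. The whole of Eq.~\eqref{eq:model}, including $\bA$, is then linear in $\bth$.

Following Anderson's treatment of linear covariance models~\cite{Anderson}, choose positive definite weights $\bS^0_n$ and minimise
\begin{equation}\label{eq:gls}
\sum_n\tr\Big\{\Big[(\bS^0_n)^{-1}\big(\bP_n-\bSd_n(\bth)\big)\Big]^2\Big\}
\end{equation}
over the complex bins of the band. This is one linear solve.

\begin{result}\label{res:gls}
Let the true spectra lie in the model, let $\bth\mapsto(\bSd_n)_n$ be one-to-one, and let the weights be independent of the segment. The minimiser $\hat\bth$ is then unique and unbiased. If $e^{-\epsilon}\bSd_n\preceq\bS^0_n\preceq e^{\epsilon}\bSd_n$ at the true spectra, then under the Whittle model
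\begin{equation}\label{eq:kant}
\bG^{-1}\preceq{\rm Cov}[\hat\bth]\preceq\cosh^2(2\epsilon)\,\bG^{-1}\,,
\end{equation}
where $\bG$ is the Fisher matrix.
\end{result}

This is a Kantorovich-type bound~\cite{Bloomfield}, proved for our case in Appendix~\ref{app:estimators}. Poor weights raise the variance but cause no bias. The weights can come from the spectra of a previous segment, and $\epsilon=0.1$ costs about four per cent in variance. The inequalities~\eqref{eq:cone} define a convex cone, so imposing them on each $\bth_l$ makes the fit physical at every frequency. The constrained fit gives up exact unbiasedness, but it is a convex quadratic programme with a single minimum.

\section{Results}\label{sec:results}

The numbers in this section are evaluations of the stated formulae at the spectra of Eq.~\eqref{eq:seed}. They are not simulations.

\subsection{The cost of freeing seven more spectra}

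Use as coordinates the two means of Eq.~\eqref{eq:means} and seven asymmetries. The asymmetries are the three $V_{ij}$, the two independent differences of the $U_{ij}$ and the two of the $W_i$.

\begin{result}\label{res:noloss}
Let the six delays be equal at each epoch and let the true noises be equal. Then the Fisher matrix of Eq.~\eqref{eq:whittle} has no entries between the means and the asymmetries, with all the conditioning included. For any parametrisation of the means, their Fisher errors are those of the two-spectrum analysis.
\end{result}

The proof is in Appendix~\ref{app:symmetric}. The result applies in particular to the seventeen knots of Ref.~\cite{Burke}. At a fixed regular frequency, the cross block of the Fisher matrix is of first order in any departure from equal arms and equal noises, so the loss of precision is of second order. We do not claim that this is uniform near the zeros.

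The same appendix shows that for equal arms the mean whitened residual, a diagnostic used in Ref.~\cite{Burke}, cannot reveal unequal noises. If the data are whitened with the two means, its expectation is exactly three whatever the asymmetries.

For equal arms and no conditioning, the variances per bin are explicit. Put $\chi=\cos\varphi$ and
\begin{equation}\label{eq:mu}
\mu_A=\frac{4(1+\chi+\chi^2)}{2+\chi}\,,\qquad \mu_T=2(1-\chi)\,,
\end{equation}
and let $s_{A}=o+\mu_{A}a$ and $s_{T}=o+\mu_{T}a$. The estimator of the mean TM spectrum has
\begin{equation}\label{eq:vara}
\var[\hat{\bar a}]=\Big[\frac{2+\chi}{6\chi(1+\chi)}\Big]^2\Big(\frac{s_A^2}{2}+s_T^2\Big)\,.
\end{equation}
Over $M$ neighbouring bins its relative error is $0.8/\sqrt M$ at $1\mHz$ and about $110/\sqrt M$ at $20\mHz$. The second figure explains why a week of data gives only upper limits on the TM noise above $10\mHz$~\cite{Burke}. The TM noise of a single spacecraft has
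\begin{equation}\label{eq:varW}
\var[\hat W_i]\simeq\frac{3\,o\,(o+4a)}{4\varphi^2}
\end{equation}
when $\varphi^2\ll\min\{1,o/a\}$. At $1\mHz$ its relative error is $13/\sqrt M$. A year of data in a band of $0.3\mHz$ therefore measures it to about $14$ per cent.

\subsection{What can be said about one source}

Suppose that the noises are in fact equal. Then $W_i=2a$ and $H_{ij}=2a+o/2$, and Result~\ref{res:bounds} gives
\begin{gather}
0\le a_{ij}\le2a\,,\nonumber\\
\max\{0,\,o-4a\}\le o_{ij}\le o+\min\{4a,\,2o\}\,.
\end{gather}
Even perfect knowledge of $\bar\bS$ cannot exclude that three test masses are silent and the other three have twice the nominal power. Below $2\mHz$ each readout spectrum can lie anywhere between $0$ and $3o$. Above $20\mHz$ each is confined to within $2.6$ per cent of $o$.

Result~\ref{res:gauge}(b) shows how little the true motion adds. Take the chiral shift with $g=a(f)$ from $1$ to $90\mHz$, constant below this range and falling linearly to zero at $100\mHz$. It moves all the TM noise in that range onto three test masses. Here $|\partial_f(fg)|/S_0$ is below $30$ for $f<1\mHz$, and below $98\,(f/{\rm mHz})^{-4}+0.07$ for higher $f$. Hence $J_i<2.3\Hz$. For $\nu=4\times10^{-8}$, or $12\,{\rm m\,s^{-1}}$, and ten years of data, Eq.~\eqref{eq:tv} is below $0.007$. No test between the two budgets has a power that exceeds its false-alarm probability by more than this.

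\subsection{Existing twelve-parameter models}

Consider twelve amplitudes multiplying two known shapes $a(f)$ and $o(f)$~\cite{Adams,Hartwig,Wang}. A null vector of the Fisher matrix must be a shift at every regular bin, so $g_i=\kappa_ia(f)$ with constant $\kappa_i$. It changes $o_{ij}$ by $-2(\kappa_i-\kappa_j)a(f)$, which must be a constant multiple of $o(f)$. If the two shapes are not proportional, this forces $\kappa_1=\kappa_2=\kappa_3$.

The Fisher matrix thus has rank exactly eleven. The likelihood is constant along the chiral line, where only the prior constrains the amplitudes. The same line is present when the shared shapes are splines~\cite{Cuceu}. This sharpens the reported degeneracy between the two TMs of each arm: of the three differences $a_{ij}-a_{ji}$, only their clockwise sum is unmeasurable.

The extension of Ref.~\cite{Burke} to twelve log-splines has the same problem. At equal noises, each of its nine TM knots gives a null vector, in which the knot is raised for the clockwise test masses and lowered for the others. Fitting $\bu$ avoids these directions.

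\section{Conclusions and future work}\label{sec:conclusions}

\subsection{Summary}

The TDI covariance of LISA determines nine combinations of the twelve noise spectra. These are a sum and a difference for each arm, and the total TM noise of each spacecraft. No other choice of laser-free variables or conditioning adds a tenth. Positivity confines each individual spectrum to the sharp intervals of Result~\ref{res:bounds}.

Equation~\eqref{eq:estimator} estimates all nine from conditioned data with unequal, drifting arms. It needs no equal-noise assumption, seed curves, knots or multi-start search, and it is optimal among unbiased estimators under the Whittle likelihood. A smooth covariance follows from one linear solve. For a symmetric constellation, the two spectra fitted in Ref.~\cite{Burke} are recovered with no loss of precision.

\subsection{Future work}

The estimators have not been run on simulated data. They inherit the approximations of Eq.~\eqref{eq:model}, including the average over epochs, and their optimality is proved only for independent bins. The bound~\eqref{eq:tv} uses only the white part of the readout noise, so it is not informative for large shifts near $0.1\mHz$. There we have only part (a) of Result~\ref{res:gauge} and the exact identity of Appendix~\ref{app:orbit}.

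We have also assumed independent sources and no signal. Since $\mathcal K_f$ is onto, a stochastic signal in a segment is absorbed into $\hat\bu$, in line with the known difficulty of separating a background from flexible noise~\cite{Muratore}. Correlated sources would add unknowns, and their degeneracies remain to be classified.

\section{Data availability}

No data or code were produced for this work.

\appendix

\section{The degeneracy}\label{app:gauge}

\subsection{Frozen and averaged geometry}

Let $\bv_{ij}$ be the unit vector of link $ij$ in $\mathbb C^6$, and put
\begin{equation}
\bt_{ij}=\bv_{ij}+z_{ji}\bv_{ji}\,,\qquad \bl_{ij}=-\bv_{ij}+z_{ji}\bv_{ji}\,.
\end{equation}
By Eq.~\eqref{eq:link}, readout $ij$ enters along $\bv_{ij}$, test mass $ij$ along $\bt_{ij}$, and laser $i$ along $\bl_{ij}+\bl_{ik}$. Since $|z_{ji}|=1$,
\begin{equation}
\bt_{ij}\bt_{ij}^\dagger-2\big(\bv_{ij}\bv_{ij}^\dagger+\bv_{ji}\bv_{ji}^\dagger\big)=-\bl_{ij}\bl_{ij}^\dagger\,.
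\end{equation}
The shift $g_i$ therefore changes the spectral matrix of the links by
\begin{multline}
g_i\big(\bl_{ik}\bl_{ik}^\dagger-\bl_{ij}\bl_{ij}^\dagger\big)\\
=\frac{g_i}{2}\big(\bl_{ij}+\bl_{ik}\big)\big(\bl_{ik}-\bl_{ij}\big)^\dagger+{\rm h.c.}
\end{multline}
Each term on the right has the laser direction as its left or right factor. Any linear map that cancels laser $i$ annihilates that factor, so the covariance of its output is unchanged. This fixes the distribution of a zero-mean Gaussian.

The shift does not involve the delays. The same shift therefore leaves the spectral matrix unchanged at every epoch and frequency, and with it $\bar\bS$, $\bA$ and $\bSd_n$. This proves Result~\ref{res:gauge}(a).

\subsection{Arbitrary orbits}\label{app:orbit}

In displacement units, $D_{ij}y(t)=y(t-d_{ij}(t))$. Consider first one shift $g\ge0$ at spacecraft $i$. The two budgets consist of a common part and three extra processes. Before the shift these are $\xi_1$ on test mass $ik$, and $\sqrt2\xi_2$ and $\sqrt2\xi_3$ on readouts $ij$ and $ji$. After it they are $\xi_1'$ on test mass $ij$, and $\sqrt2\xi_2'$ and $\sqrt2\xi_3'$ on readouts $ik$ and $ki$. Each triple is independent with spectrum $g$.

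Replace $\xi_3$ by $D_{ji}\xi_3$ and $\xi_3'$ by $D_{ki}\xi_3'$. The extra contributions to $(\eta_{ij},\eta_{ji},\eta_{ik},\eta_{ki})$ become
\begin{align}
\text{before:}&\quad\big(\sqrt2\xi_2,\;\sqrt2D_{ji}\xi_3,\;\xi_1,\;D_{ki}\xi_1\big)\,,\nonumber\\
\text{after:}&\quad\big(\xi_1',\;D_{ji}\xi_1',\;\sqrt2\xi_2',\;\sqrt2D_{ki}\xi_3'\big)\,.
\end{align}
Put $p=(\xi_2-\xi_3)/\sqrt2$ and choose
\begin{equation}
\xi_1'=\frac{\xi_2+\xi_3}{\sqrt2}\,,\quad
\xi_2'=\frac{\xi_1-p}{\sqrt2}\,,\quad
\xi_3'=\frac{\xi_1+p}{\sqrt2}\,.
\end{equation}
This map is orthogonal, so the primed triple has the required distribution. The second row minus the first is $(-p,D_{ji}p,-p,D_{ki}p)$, which is a noise of laser $i$. The two modified budgets thus give \emph{identical} laser-free data on any orbit. They differ from stationary budgets only in that part of two readout noises runs on a clock whose rate is off by at most $\nu$.

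It remains to bound the effect of the two replacements. Suppose that the common part of the affected readout contains white noise of one-sided level $S$. Adding independent noise and processing the data cannot increase the total variation. It therefore suffices to compare this white noise plus $\sqrt2\xi$ with the same white noise plus $\sqrt2D\xi$, on $[0,T]$.

Their covariance operators obey $K,K'\succeq S/2$. With $E=K'-K$, the sum of the two Kullback--Leibler divergences is
\begin{equation}
\tfrac12\tr\big(K^{-1}EK'^{-1}E\big)\le2\|E\|^2/S^2\,,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Pinsker's inequality, applied to the smaller divergence, bounds the total variation by $\|E\|/(\sqrt2S)$.

Let $G$ be the autocovariance of $\xi$. Write $\delta=d(t)-d(s)$ and $\tau_\lambda=t-s-\lambda\delta$. Then
\begin{equation}
E(t,s)=2\big[G(\tau_1)-G(\tau_0)\big]=-2\int_0^1\delta\,G'(\tau_\lambda)\,{\rm d}\lambda\,.
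\end{equation}
We have $|\delta|\le\nu|\tau_\lambda|/(1-\nu)$ and $|\partial_s\tau_\lambda|\ge1-\nu$. The Cauchy--Schwarz inequality, the change of variable $s\to\tau_\lambda$ and Parseval's identity give
\begin{align}
\|E\|^2&\le\frac{4\nu^2T}{(1-\nu)^3}\int_{-\infty}^{\infty}\tau^2G'(\tau)^2\,{\rm d}\tau\nonumber\\
&=\frac{2\nu^2T}{(1-\nu)^3}\int_0^\infty\big[\partial_f(fg)\big]^2{\rm d}f\,.
\end{align}
The two replacements together cost at most $2\nu(1-\nu)^{-3/2}\sqrt{TJ}\,S_0/S$, with $J$ as in Eq.~\eqref{eq:tv}. A shift $g\le0$ is the same with $j$ and $k$ exchanged.

For a general shift, divide the straight path between the budgets into $L$ steps, and in each step apply $g_1/L$, $g_2/L$ and $g_3/L$ in turn. Each TM spectrum moves monotonically between non-negative ends. The $g_i$ are bounded, so the common part of every readout spectrum stays above $S=S_0-\mathcal O(1/L)$. Each move has $\sqrt J=\sqrt{J_i}/L$. Summing over the $3L$ moves and letting $L\to\infty$ gives Eq.~\eqref{eq:tv}.

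\section{The covariance and its inverse}\label{app:inverse}

Inserting Eq.~\eqref{eq:link} into $\rho_{ij}$ gives the laser term $-(1-r_{ij})\tilde p_i$, which cancels in Eq.~\eqref{eq:michelson}. The rest is
\begin{equation}
\tilde n^{\rm oms}_{ij}+z_{ij}\tilde n^{\rm oms}_{ji}+(1+r_{ij})\tilde n^{\rm tm}_{ij}+2z_{ij}\tilde n^{\rm tm}_{ji}\,.
\end{equation}
On one arm, drop the subscripts of $\varphi_{ij}$, $\psi_{ij}$ and $r_{ij}$. Then $z_{ij}=e^{-\ii(\varphi+\psi)}$, $z_{ji}=e^{-\ii(\varphi-\psi)}$ and $1+r=2e^{-\ii\varphi}\cos\varphi$. The auto-spectrum of this remainder is
\begin{equation}\label{eq:auto}
o_{ij}+o_{ji}+4a_{ij}\cos^2\varphi+4a_{ji}=U_{ij}-4a_{ij}\sin^2\varphi\,.
\end{equation}
Its cross-spectrum with the remainder of $\rho_{ji}$ is
\begin{multline}\label{eq:cross}
o_{ij}z_{ji}^*+o_{ji}z_{ij}+2a_{ij}(1+r)z_{ji}^*+2a_{ji}z_{ij}(1+r^*)\\
=e^{-\ii\psi}\big(U_{ij}\cos\varphi+\ii V_{ij}\sin\varphi\big)\,.
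\end{multline}
These are the unequal-noise spectra of Ref.~\cite{Hartwig}, regrouped. Different arms are independent.

In the auto-spectrum of $x_i$, the second term of Eq.~\eqref{eq:auto} has the weight
\begin{equation}
4|c_{ij}|^2\sin^2\varphi_{ij}=\big|(1-r_{ij}r_{ik})(1-r_{ij})(1-r_{ik})\big|^2\,.
\end{equation}
This is symmetric in $j$ and $k$, so $a_{ij}$ and $a_{ik}$ appear there only through $W_i$. The channels $x_i$ and $x_j$ share only arm $ij$, so their cross-spectrum is $-c_{ij}c_{ji}^*$ times Eq.~\eqref{eq:cross}. Averaging over epochs gives Eq.~\eqref{eq:forward}.

Multiply the second line of Eq.~\eqref{eq:forward} by $\gamma^{{\rm s}*}_{ij}$ and take the real part to obtain $\Delta_{ij}U_{ij}$. Multiply it by $\gamma^{{\rm c}*}_{ij}$ and take the imaginary part to obtain $\Delta_{ij}V_{ij}$. The first line then gives $W_i$. This proves Eq.~\eqref{eq:inverse}, and both spaces have real dimension nine.

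The functions $\beta_i$ and $\Delta_{ij}$ are real analytic in $f$. As $f\to0$, $c_{ij}\sim-4(\varphi_{ij}+\varphi_{ik})\varphi_{ik}$ at every epoch. Hence $\beta_i/f^6$ and $\Delta_{ij}/f^9$ have positive limits. Neither function vanishes identically, so each has finitely many zeros in the band.

Finally, given $\bu$, choose the three clockwise $a_{ij}$ freely. The $W_i$ fix the other TM spectra, and $U_{ij}$ and $V_{ij}$ then fix the readouts. Changing the free choices by $g_i$ is exactly Eq.~\eqref{eq:shift}. This completes the proof of Result~\ref{res:inverse}.

\section{The bounds}\label{app:bounds}

For clockwise $ij$ put $y_i=a_{ij}$, and set $y_0=0$. Then $a_{ik}=W_i-y_i$ and $b_{ij}=W_j+y_i-y_j$. Both readouts of arm $ij$ are non-negative exactly when $b_{ij}\le H_{ij}$. The twelve positivity conditions are therefore
\begin{gather}
y_i-y_0\le W_i\,,\qquad y_0-y_i\le0\,,\nonumber\\
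y_i-y_j\le H_{ij}-W_j\,.
\end{gather}
These are difference constraints~\cite{Cormen}. Draw a graph on $\{0,1,2,3\}$ with edges $0\to i$, $i\to0$ and $j\to i$, whose lengths are the three right-hand sides.

Adding constraints along a cycle shows that no cycle can have negative length. Adding them along a path bounds $y_q-y_p$ by the shortest distance from $p$ to $q$. Conversely, if no cycle is negative, the shortest distances from $p$ satisfy all the constraints and attain this bound. A common constant can be subtracted to restore $y_0=0$.

The simple cycles are $0\to i\to0$, $0\to j\to i\to0$, $0\to k\to j\to i\to0$ and the triangle. Their lengths are $W_i$, $H_{ij}$, $H_{ij}+H_{jk}-W_j$ and $\sum H-\sum W$, which gives Eq.~\eqref{eq:cone}.

The three simple paths from $0$ to $i$ have the lengths listed in $a^+_{ij}$. Reflecting the triangle gives the same formula for anticlockwise pairs, and $a_{ij}=W_i-a_{ik}$ gives the lower end.

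The two simple paths from $j$ to $i$ have lengths $H_{ij}-W_j$ and $W_i$, which gives $b^+_{ij}$. The four simple paths from $i$ to $j$ pass through $(0)$, $(k,0)$, $(0,k)$ and $(k)$. Their lengths are
\begin{gather*}
W_j\,,\qquad H_{ik}-W_i+W_j\,,\qquad H_{jk}\,,\\
H_{ik}+H_{jk}-W_i-W_k\,.
\end{gather*}
Subtracting each from $W_j$ gives $b^-_{ij}$. The feasible set is convex, so all intermediate values occur. This proves Result~\ref{res:bounds}.

\section{The estimators}\label{app:estimators}

\subsection{The closed form}

The eigenvalues of $C$ are $N^{-1}\sum_tw_tw_{t+l}$, with indices modulo $N$. The bound $2\bar w-1$ follows from $(1-w_t)(1-w_{t+l})\ge0$. Equation~\eqref{eq:estimator} is affine in $\bP$, so Eq.~\eqref{eq:model} and Result~\ref{res:inverse} give part (a) of Result~\ref{res:umvu}.

For part (b), the parameters are the $\bu(f_m)$ together with the free matrices at the other bins. They range over a set with non-empty interior, because Eq.~\eqref{eq:nine} maps $\mathbb R^{12}$ onto $\mathbb R^9$. Their map to $(\bSd_n)_{n=0}^{N/2}$ is an affine bijection, since $C$, $R_m$ and $\mathcal K_{f_m}$ are invertible where they are used.

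Equation~\eqref{eq:whittle} is thus an exponential family of full rank, with natural statistic $(\bP_n)$ and mean parameter $(\bSd_n)$. In such a family the natural statistic is complete and sufficient, and the Fisher matrix of the mean parameter is the inverse of the covariance of that statistic~\cite{Lehmann}. Our estimator is unbiased and affine in $(\bP_n)$. It is therefore the unique minimum-variance unbiased estimator, by the Lehmann--Scheff\'e theorem, and its variance equals the Cram\'er--Rao bound.

Write the estimator as a constant plus $\sum_{n=0}^{N/2}\tr(\bQ_n\bP_n)$, with Hermitian $\bQ_n$ that are real at the two real bins. Gaussian fourth moments give its variance,
\begin{equation}\label{eq:variance}
\sum_n\tr\big(\bQ_n\bSd_n\bQ_n\bSd_n\big)\,,
\end{equation}
with the two real bins counted twice.

\subsection{The smooth fit}

Whiten each $\bP_n$ on both sides with the true $(\bSd_n)^{-1/2}$. Expand the results in an orthonormal basis of Hermitian matrices and stack the coefficients in a vector $\boldsymbol y$. Its mean is $F\bth$ for a matrix $F$ of full column rank. By Eq.~\eqref{eq:variance} its covariance under the Whittle model is the identity, and $\bG=F^{\rm T}F$.

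The objective~\eqref{eq:gls} is $(\boldsymbol y-F\bth)^{\rm T}\Omega(\boldsymbol y-F\bth)$. On bin $n$, $\Omega$ multiplies on both sides by $(\bSd_n)^{1/2}(\bS^0_n)^{-1}(\bSd_n)^{1/2}$, so its eigenvalues lie in $[e^{-2\epsilon},e^{2\epsilon}]$. The minimiser $\hat\bth=(F^{\rm T}\Omega F)^{-1}F^{\rm T}\Omega\boldsymbol y$ is unique and unbiased.

Write $F=O\bG^{1/2}$ with $O^{\rm T}O=\id$, and put $Z=O^{\rm T}\Omega O$ and $c=\cosh2\epsilon$. The range of the eigenvalues gives $\Omega^2\preceq2c\,\Omega-\id$. Hence
\begin{align}
\bG^{1/2}{\rm Cov}[\hat\bth]\,\bG^{1/2}&=Z^{-1}O^{\rm T}\Omega^2O\,Z^{-1}\nonumber\\
&\preceq2cZ^{-1}-Z^{-2}\preceq c^2\,\id\,.
\end{align}
The lower bound in Eq.~\eqref{eq:kant} follows from $OO^{\rm T}\preceq\id$, which gives $O^{\rm T}\Omega^2O\succeq Z^2$.

\section{The symmetric constellation}\label{app:symmetric}

For equal delays, all $c_{ij}$ equal one number $c_0$ and $\psi_{ij}=0$. At one epoch, $\boldsymbol G=\bS/|c_0|^2$ has entries
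\begin{align}
G_{ii}&=U_{ij}+U_{ik}-4W_i\sin^2\varphi\,,\nonumber\\
G_{ij}&=-U_{ij}\cos\varphi-\ii V_{ij}\sin\varphi\,.\label{eq:G}
\end{align}
Let $\bPi$ be the projector onto $(1,1,1)$, and let $\mathcal S$ be the real span of $\id$ and $\bPi$. By Eq.~\eqref{eq:G}, the contribution of the means lies in $\mathcal S$. The contribution $\bK$ of any asymmetry has $\tr\bK=\tr(\bPi\bK)=0$. Both properties survive real linear combinations and complex conjugation, so they hold for the contributions to $\bSd_n$.

The space $\mathcal S$ is closed under products and inverses. At equal noises $\bSd_n\in\mathcal S$, so for any $\bK'\in\mathcal S$,
\begin{equation}
\tr\big[(\bSd_n)^{-1}\bK'(\bSd_n)^{-1}\bK\big]=0\,.
\end{equation}
These traces are the cross terms of the Fisher matrix, which proves Result~\ref{res:noloss}. Likewise, if $\bS'\in\mathcal S$ is the covariance built from the means, the expected whitened residual is $\tr[\bS'^{-1}(\bS'+\bK)]=3$.

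At equal noises, $U_{ij}=2o+8a$ and $W_i=2a$. The eigenvalues of $\boldsymbol G$ are $\lambda_A=2(2+\chi)s_A$, twice, and $\lambda_T=4(1-\chi)s_T$. Their eigenvectors are the usual $A$, $E$ and $T$ channels~\cite{Prince}. One bin gives independent unbiased estimates of $s_A$ and $s_T$, with variances $s_A^2/2$ and $s_T^2$.

By Eq.~\eqref{eq:inverse}, $\hat{\bar a}$ is linear in $\tr\bP$ and $\tr(\bPi\bP)$, and hence in these two estimates. Being unbiased, it equals $(\hat s_A-\hat s_T)/(\mu_A-\mu_T)$. Since $\mu_A-\mu_T=6\chi(1+\chi)/(2+\chi)$, this gives Eq.~\eqref{eq:vara}.

Now normalise the Fourier coefficients to have covariance $\boldsymbol G$, and put $y=\chi x_1+x_2+x_3$. Equation~\eqref{eq:inverse} becomes $\hat W_1=-\re(x_1y^*)/(4\chi\sin^2\varphi)$. For circular complex Gaussians,
\begin{equation*}
\var[\re(x_1y^*)]=\tfrac12\Big\{\mathbb E|x_1|^2\,\mathbb E|y|^2+\re\big[(\mathbb E\,x_1y^*)^2\big]\Big\}\,.
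\end{equation*}
Here $\mathbb E|y|^2=(1+2\chi)\lambda_T+(1-\chi)^2G_{11}$, so
\begin{equation}
\var[\hat W_1]=\frac{W_1^2}{2}+\frac{G_{11}\big[(1+2\chi)\lambda_T+(1-\chi)^2G_{11}\big]}{32\chi^2\sin^4\varphi}\,.
\end{equation}
For $\varphi^2\ll\min\{1,o/a\}$ we have $G_{11}\simeq4(o+4a)$ and $\lambda_T\simeq2\varphi^2o$, which gives Eq.~\eqref{eq:varW}.

\begin{thebibliography}{99}
\bibitem{Colpi} M.~Colpi \emph{et al.}, LISA Definition Study Report, arXiv:2402.07571.
\bibitem{Littenberg} T.~B.~Littenberg and N.~J.~Cornish, Phys. Rev. D \textbf{107}, 063004 (2023).
\bibitem{Katz} M.~L.~Katz, N.~Karnesis, N.~Korsakova, J.~R.~Gair, and N.~Stergioulas, arXiv:2405.04690.
\bibitem{Tinto} M.~Tinto and S.~V.~Dhurandhar, Living Rev. Relativ. \textbf{17}, 6 (2014).
\bibitem{Vajpeyi} A.~Vajpeyi, R.~Meyer, P.~Maturana-Russel, and J.~Liu, Multivariate Bayesian P-spline estimation of spectral density matrices, with application to LISA TDI noise, arXiv:2607.04833.
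\bibitem{Hoy} C.~Hoy, J.~Bayley, O.~Burke, and L.~K.~Nuttall, Noisy pipelines II: Non-parametric noise inference for LISA, arXiv:2611.03911.
\bibitem{Baghi} Q.~Baghi \emph{et al.}, Uncovering gravitational-wave backgrounds from noises of unknown shape with LISA, J. Cosmol. Astropart. Phys. 04 (2023) 066.
\bibitem{Burke} O.~Burke, J.~Bayley, C.~Hoy, and L.~K.~Nuttall, Noisy Pipelines I: An end-to-end pipeline to perform multivariate noise inference for LISA, arXiv:2610.28726.
\bibitem{Adams} M.~R.~Adams and N.~J.~Cornish, Discriminating between a stochastic gravitational wave background and instrument noise, arXiv:1002.1291.
\bibitem{Hartwig} O.~Hartwig, M.~Lilley, M.~Muratore, and M.~Pieroni, Stochastic gravitational wave background reconstruction for a non-equilateral and unequal-noise LISA constellation, arXiv:2303.15929.
\bibitem{Wang} G.~Wang, Enhancing noise characterization with robust time delay interferometry combination, arXiv:2406.11305.
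\bibitem{Cuceu} I.~Cuceu, N.~Christensen, A.~Lamberts, Q.~Baghi, C.~Rondeel, and N.~Korsakova, Diffusing the assumptions: towards realistic LISA stochastic component separation with physics-aware simulation-based inference, arXiv:2611.27848.
\bibitem{Sylvestre} J.~Sylvestre and M.~Tinto, Noise characterization for LISA, arXiv:gr-qc/0308085.
\bibitem{Vallisneri} M.~Vallisneri, J.-B.~Bayle, S.~Babak, and A.~Petiteau, TDI-$\infty$: time-delay interferometry without delays, arXiv:2008.12343.
\bibitem{Hivon} E.~Hivon \emph{et al.}, Astrophys. J. \textbf{567}, 2 (2002).
\bibitem{Anderson} T.~W.~Anderson, Ann. Statist. \textbf{1}, 135 (1973).
\bibitem{Bloomfield} P.~Bloomfield and G.~S.~Watson, Biometrika \textbf{62}, 121 (1975).
\bibitem{Muratore} M.~Muratore, J.~Gair, and L.~Speri, arXiv:2308.01056.
\bibitem{Cormen} T.~H.~Cormen, C.~E.~Leiserson, R.~L.~Rivest, and C.~Stein, \emph{Introduction to Algorithms}, 3rd ed. (MIT Press, 2009), Sec.~24.4.
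\bibitem{Lehmann} E.~L.~Lehmann and G.~Casella, \emph{Theory of Point Estimation}, 2nd ed. (Springer, 1998), Chaps.~1 and 2.
\bibitem{Prince} T.~A.~Prince, M.~Tinto, S.~L.~Larson, and J.~W.~Armstrong, Phys. Rev. D \textbf{66}, 122002 (2002).
\end{thebibliography}

\end{document}
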